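\documentclass[aps,preprint,nofootinbib,12pt]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{The exclusion of molecular states of $D_s^{(*)}D_s^{(*)}$ and
$B_s^{(*)}B_s^{(*)}$ by the small binding energy of $T_{cc}^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exotic state $T_{cc}^+$ observed by LHCb lies only about 1 MeV below the mean
$DD^*$ threshold. Meson-exchange calculations disagree on whether it has doubly
strange partners, and their answers depend on the cutoff. We study this question
analytically with the instantaneous Bethe-Salpeter equation for $\pi$, $\eta$,
$\rho$, $\omega$ and $\phi$ exchange, at leading order in the heavy-quark
expansion. We prove that if the model binds $T_{cc}^+$ by at most 1.1 MeV, then
$D_s^{(*)}D_s^{(*)}$ and $B_s^{(*)}B_s^{(*)}$ have no bound state with any $J^P$.
Tensor forces and coupled channels are included, and no cutoff is fitted. With
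standard couplings and on-shell normalization the proof covers monopole form
factors with $\Lambda\ge0.87$ GeV, and arbitrary products of Gaussians and of
multipoles with $\Lambda>m_\phi$. Without input from $T_{cc}^+$ we also show that
the $S$-wave $0^+$ state of $B_s^*B_s^*$, proposed at $\Lambda\simeq1.3$ GeV, is
absent at this order for $m_\phi\le\Lambda\le1.73$ GeV.
\end{abstract}

\maketitle

\section{Introduction}

In 2021 the LHCb Collaboration observed the narrow state $T_{cc}^+$ with quark
content $cc\bar u\bar d$ \cite{LHCb}. Its pole is 0.36 MeV below the $D^0D^{*+}$
threshold, and thus 1.07 MeV below the mean of the $D^0D^{*+}$ and $D^+D^{*0}$
thresholds. It is widely regarded as an isoscalar $DD^*$ molecule with $J^P=1^+$.

The next question is whether two heavy strange mesons can bind in the same way.
Belle saw no signal in $D_sD_s$ or $D_s^*D_s^*$ \cite{Belle}, but that search does
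not exclude states below these thresholds. Theory has given conflicting answers. A
coupled-channel calculation with $S$ and $D$ waves lists $1^+$ and $2^+$ bottom
states as candidates \cite{Li}. A quasipotential calculation finds charm and
bottom states at cutoffs of 1.8 GeV and above, but none with $0^+$ \cite{Ding}.
Ke and Shi \cite{KeShi} solved the Bethe-Salpeter (B-S) equation with $\eta$ and
$\phi$ exchange and singled out the $0^+$ state of $B_s^*B_s^*$, because it needed
a cutoff close to the one fitted to $T_{cc}^+$ in Ref.~\cite{KeLiuLi}. On the other
hand, $S$-wave vector exchange alone is repulsive in these channels \cite{Dai}, and
static lattice potentials give evidence against an $ss\bar b\bar b$ bound state
\cite{Bicudo}.

The idea of using $T_{cc}^+$ to constrain its partners appears in
Refs.~\cite{KeShi,Dai,Peng}. Recent coupled-channel and B-S studies treat the
nonstrange systems \cite{Ren,CeLi}. All these calculations choose a regulator and
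examine a few values of $J^P$. They leave open whether another form factor, or
another partial wave, would give a bound state.

In this work we close that gap for a large class of form factors by comparing the
doubly strange equation directly with the equation of $T_{cc}^+$. The result is an
operator inequality, so it holds for all $J^P$ and all sets of channels at once.
The tools are standard: domination by a positive kernel \cite{RS}, which also
underlies hadron mass inequalities \cite{NL}, the Birman-Schwinger operator
\cite{BS}, and a Hardy inequality for a potential written as a divergence
\cite{MV}. To our knowledge the comparison itself is new. Its main ingredient is a
momentum-dependent $DD^*$--$D^*D^*$ mixing, which compensates for the factor 2.8
between the bottom and charm reduced masses.

Section II derives the inequalities. Section III states the result and applies it
to the charm and bottom systems, and Section IV is a short summary. The kernel and
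one elementary estimate are given in the appendices. Numbers without units are in
the appropriate power of GeV.

\section{The Bethe-Salpeter formalism}

With a static kernel, the instantaneous B-S equation of Ref.~\cite{KeShi} reads
\begin{equation}\label{bs}
\frac{E^2-(E_1+E_2)^2}{(E_1+E_2)/(E_1E_2)}\,\psi({\bf p})
=2m_1m_2\int\frac{d^3p'}{(2\pi)^3}\,V({\bf p}-{\bf p}')\,\psi({\bf p}'),
\end{equation}
where $E_i=\sqrt{p^2+m_i^2}$. At leading order in $p^2/m_i^2$, and with coupled
channels, it is the eigenvalue problem of
\begin{equation}\label{ham}
H=\sum_a\Pi_a\Big(\Delta_a+\frac{p^2}{2\mu_a}\Big)+\Pi V\Pi,
\qquad \Pi=\sum_a\Pi_a .
\end{equation}
Here $\Pi_a$ projects on a retained channel with reduced mass $\mu_a$, and
$\Delta_a\ge0$ is its threshold above the lowest retained one. Equation
(\ref{ham}) defines the model.

Let $M\ge2\mu_a$ for all $a$. Our aim is to prove
\begin{equation}\label{goal}
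p^2/M+V\ge0
\end{equation}
on the whole space of spins and relative motion. Then $H\ge0$ for every $J^P$ and
every choice of channels, including $B_s^*B_s^*$ taken alone. Bose symmetry only
restricts the space further.

\subsection{The kernel of the doubly strange systems}

Write ${\bf q}={\bf p}-{\bf p}'$, $x=q^2$ and $d_j=F_j^2(x)/(x+m_j^2)$, where $F_j$
is the form factor for the exchange of meson $j$. The kernel in Appendix A
conserves the total spin of the two light quarks. In terms of
\begin{equation}
C=G_Ed_\phi,\qquad P=\tfrac23G_Px\,d_\eta,\qquad N=G_Mx\,d_\phi,
\end{equation}
its eigenvalues at fixed ${\bf q}$ are
\begin{equation}\label{eig}
\text{singlet: } C+P+2N,\qquad
\text{triplet: } C-P,\quad C-P,\quad C+P-2N .
\end{equation}

We call a function a Gaussian mixture if it is a superposition of the functions
$e^{-sx}$, $s\ge0$, with nonnegative weights. Examples are $(x+\Lambda^2)^{-n}$ with
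$n>0$, and products of mixtures are mixtures. In coordinate space an integrable
mixture has the form $\int d\mu(s)\,e^{-sr^2}$ with $\mu\ge0$.

We assume the following for all $x\ge0$.
\begin{itemize}
\item[(i)] Every $F_j^2$ is integrable over ${\bf q}$. The functions $F_\eta^2$ and
$F_\phi^2$ are Gaussian mixtures, and $G_PF_\eta^2(0)\le23.6$.
\item[(ii)] $G_PF_\eta^2\le0.466\,G_PF_\pi^2+0.593\,G_MF_\rho^2$, together with
$F_\omega^2\le F_\rho^2$ and $G_E\ge0.64\,G_M$.
\item[(iii)] $3G_MF_\phi^2\le2\theta\,G_PF_\eta^2$ for a constant $\theta$. This
implies $N\le\theta P$.
\item[(iv)] The isoscalar $1^+$ system $DD^*$--$D^*D^*$ has no state more than
$\epsilon_0=1.1$ MeV below the $DD^*$ threshold.
\end{itemize}
In Section III we show that for the usual form factors only (iv) is needed. By (i),
$C$ is a nonnegative function of $r$, so it can be dropped when proving
Eq.~(\ref{goal}).

\subsection{The light-spin singlet}

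The remaining singlet potential is a Laplacian. Let $\chi(r)$ be radial and put
$w=-r\chi'$. We claim that
\begin{equation}\label{hardy}
p^2-\nabla^2\chi\ge0\qquad\text{if}\qquad 0\le w(r)\le2\ \text{ for all } r .
\end{equation}
The centrifugal term is nonnegative, so it is enough to take a real radial
function $\psi(r)$. Integration by parts gives
\begin{equation}
\int_0^\infty\big[\psi'^2-(\nabla^2\chi)\psi^2\big]r^2dr
=\int_0^\infty\big[(\psi+r\psi')^2-2wr\psi\psi'\big]dr .
\end{equation}
The last integrand equals $\psi^2+2(1-w)r\psi\psi'+r^2\psi'^2$, which is
nonnegative when $|1-w|\le1$. This proves the claim.

\subsection{The light-spin triplet}

Let a matrix kernel ${\cal V}({\bf q})$ have norm at most ${\cal U}(q)$. Let
$\bar\psi(p)$ be the root mean square of $|\psi({\bf p})|$ over directions. At fixed
$p$ and $p'$, the integral of ${\cal U}(|{\bf p}-{\bf p}'|)$ over one direction does
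not depend on the other. The Schwarz inequality therefore gives
\begin{equation}\label{dom}
|\langle\psi|{\cal V}|\psi\rangle|\le\langle\bar\psi|{\cal U}|\bar\psi\rangle .
\end{equation}
Any function of $p$ has the same expectation value in $\psi$ and $\bar\psi$.

By Eq.~(\ref{eig}) and (iii), in the triplet we have
\begin{equation}\label{trip}
\|V({\bf q})-C\|\le\max(1,2\theta-1)\,P .
\end{equation}
All triplet partial waves, with their tensor couplings, are thus controlled by one
$S$-wave problem with the kernel $P$.

\subsection{The equation of $T_{cc}^+$}

In the $S$-wave channels $(DD^*,D^*D^*)$ the isoscalar kernel is
\begin{equation}\label{tcc}
V_T=-C_T\begin{pmatrix}1&0\\0&1\end{pmatrix}
-W\begin{pmatrix}1&2\\2&1\end{pmatrix},\qquad
W=W_\pi+W_v-\frac{P}{12},
\end{equation}
where
\begin{equation}
C_T=G_Ed_v,\quad W_\pi=\tfrac12G_Px\,d_\pi,\quad W_v=\tfrac23G_Mx\,d_v,\quad
d_v=\tfrac32d_\rho-\tfrac12d_\omega\ge d_\rho .
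\end{equation}
Let $H_T$ be the corresponding Hamiltonian. Adding $D$ waves can only lower the
ground state, so (iv) implies $H_T+\epsilon_0\ge0$.

Put $M_0=2\mu_{DD^*}=1.9354$, $\Delta=m_{D^*}-m_D=0.142$ and
$\gamma^2=M_0\epsilon_0<0.00213$. Put also $k^2=0.275$, so that $k^2>M_0\Delta$.
For any radial $\varphi\ge0$ we choose the trial state
\begin{equation}
\Psi({\bf p})=\frac{\varphi(p)}{\sqrt{1+t}}\begin{pmatrix}1\\t\end{pmatrix},
\qquad t=\frac{p^2}{p^2+k^2}.
\end{equation}
It is pure $DD^*$ at low momentum, where the $D^*D^*$ threshold is costly. At high
momentum it is the light-spin singlet, where the attraction is strongest.

Since $m_{D^*}>M_0$, the kinetic and threshold terms of $H_T+\epsilon_0$ multiply
$\varphi^2$ by at most
\begin{equation}
\frac{p^2+\gamma^2+t^2(p^2+k^2+\gamma^2)}{M_0(1+t)}\le\frac{p^2+\gamma^2}{M_0}.
\end{equation}
The potential multiplies $\varphi(p)\varphi(p')$ by $-\Omega$. With $t'=t(p')$ and
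$u=t+t'$,
\begin{equation}\label{omega}
\Omega=\frac{(1+tt')\,C_T+(1+2u+tt')\,W}{\sqrt{1+u+tt'}}\ \ge\ 3.229\,P .
\end{equation}
The inequality holds for all ${\bf p}$ and ${\bf p}'$. It follows from (ii) and is
proved in Appendix B.

We conclude that $3.229\,M_0P\le p^2+\gamma^2$ on nonnegative radial functions, and
by Eq.~(\ref{dom}) on all functions. Define $M_b=5.416$, which is $m_{B_s^*}$
rounded up, and $U=M_bP$. Then
\begin{equation}\label{key}
U\le\kappa\,(p^2+\gamma^2),\qquad \kappa=0.867 .
\end{equation}

\subsection{The equation at threshold}

It remains to remove $\gamma$ from Eq.~(\ref{key}). In coordinate space
$U=-\nabla^2\chi$, where $\chi$ has the Fourier transform
$\hat\chi=\frac23M_bG_Pd_\eta$. By (i), $\chi=\int d\mu(s)\,e^{-sr^2}$ with
$\mu\ge0$, and
\begin{equation}
w(r)=-r\chi'=\int d\mu(s)\,2z\,e^{-z}\ge0,\qquad z=sr^2 .
\end{equation}
We first bound $w$, and then use this bound in the Birman-Schwinger problem.

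For large $r$ we use $\hat\chi(0)=\int d\mu\,(\pi/s)^{3/2}<284.1$. The maximum of
$z^{5/2}e^{-z}$ is at $z=5/2$, so
\begin{equation}\label{far}
r^3w(r)\le2\Big(\frac{5}{2e}\Big)^{5/2}\pi^{-3/2}\hat\chi(0)<83 .
\end{equation}
For small $r$ we apply Eq.~(\ref{key}) to a Gaussian state with density
proportional to $\exp(-3r'^2/2r^2)$. This gives
\begin{equation}
\int d\mu(s)\,6z\,(1+2z/3)^{-5/2}\le\kappa\,(9/4+\gamma^2r^2).
\end{equation}
The maximum of $e^{-z}(1+2z/3)^{5/2}$ is at $z=1$ and is less than $1.3194$. Hence
$w(r)\le0.4398\,\kappa\,(9/4+\gamma^2r^2)$. Together with Eq.~(\ref{far}),
\begin{equation}\label{wb}
0\le w(r)\le w_0\min(1,R^3/r^3),\qquad w_0=0.875,\quad R=4.57 .
\end{equation}
These steps used only $\hat\chi(0)$ and expectation values in Gaussian states, and
both increase with $\hat\chi$. Therefore any Gaussian mixture whose Fourier
transform is at most $c\hat\chi$ obeys Eq.~(\ref{wb}) with $cw_0$ in place of $w_0$.

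We also need the integral of $w^2$. For a real radial $\psi$, Eq.~(\ref{key}) reads
\begin{equation}
-\int_0^\infty w\,r(\psi^2)'dr\le
\kappa\int_0^\infty(\psi'^2+\gamma^2\psi^2)\,r^2dr .
\end{equation}
Take $\psi^2=\frac14+\ln(R/r)$ for $r<R$ and $\psi^2=R^4/4r^4$ for $r>R$. Then
\begin{equation}
\int_0^\infty w\min(1,R^4/r^4)\,dr\le
\kappa R\Big[\int_0^\infty\frac{e^{-v}dv}{1+4v}+\frac13+\frac49\gamma^2R^2\Big]
<2.728 .
\end{equation}
The $v$ integral is $\frac14e^{1/4}{\rm E}_1(\frac14)=0.33522$, with ${\rm E}_1$ the
exponential integral. Using Eq.~(\ref{wb}) twice, we find
\begin{equation}\label{w2}
\int_0^\infty w^2dr\le
w_0\Big[2.728+w_0\int_R^\infty\Big(\frac{R^3}{r^3}-\frac{R^4}{r^4}\Big)
\frac{R^3}{r^3}\,dr\Big]
=w_0\Big[2.728+\frac{w_0R}{30}\Big]<2.51 .
\end{equation}

Now consider $K=p^{-1}Up^{-1}$. By (i) it is a Hilbert-Schmidt operator, and its
kernel in momentum space is nonnegative. Its largest eigenvalue $\nu$ therefore has
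a normalized eigenfunction $\xi\ge0$. Suppose that $\nu>1$.

Put $f=\gamma^2/(p^2+\gamma^2)$ and $\delta=\langle\xi|f|\xi\rangle$. Since
$\xi=K\xi/\nu$, the number $\delta$ is at most the squared Hilbert-Schmidt norm of
$f^{1/2}K$. We have
\begin{equation}
\int\frac{d^3p}{(2\pi)^3}\frac{f(p)}{p^2|{\bf p}-{\bf q}|^2}
=\frac{\arctan(\gamma/q)}{4\pi q}\le\frac{\gamma}{4\pi q^2},
\end{equation}
and so, by Parseval's identity and Eq.~(\ref{w2}),
\begin{equation}
\delta\le\frac{\gamma}{4\pi}\int\frac{d^3q}{(2\pi)^3}\,q^2\hat\chi^2
=\gamma\int_0^\infty w^2dr<0.116 .
\end{equation}
The function $\psi=(1-f)\xi/p$ satisfies
\begin{equation}
\langle\psi|p^2+\gamma^2|\psi\rangle=1-\delta,\qquad
\langle\psi|U|\psi\rangle=\nu(1-2\delta)+\langle f\xi|K|f\xi\rangle
\ge\nu(1-2\delta).
\end{equation}
Equation (\ref{key}) then gives $\nu\le0.867\times0.884/0.768<1$, a contradiction.
Hence $\nu\le1$, which means
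\begin{equation}\label{zero}
P\le p^2/M_b .
\end{equation}

\section{Results}

By Eqs.~(\ref{dom}), (\ref{trip}) and (\ref{zero}), the inequality (\ref{goal})
holds in the triplet if the first of the conditions
\begin{equation}\label{cond}
M\max(1,2\theta-1)\le M_b,\qquad M(1+2\theta)\,w_0\le2M_b
\end{equation}
is satisfied. In the singlet, $M(P+2N)/x$ is a Gaussian mixture bounded by
$c\hat\chi$ with $c=(1+2\theta)M/M_b$. Equations (\ref{hardy}) and (\ref{wb}) then
give the inequality (\ref{goal}) if the second condition is satisfied. The entries
of Table~\ref{t1} satisfy both, and we obtain the main result.

\medskip
{\it Assume (i)--(iv), with $\theta$ as in Table~\ref{t1}. Then the corresponding
doubly strange system has no bound state, for any $J^P$ and any set of coupled
channels.}
\medskip

\begin{table}[h]
\caption{The mass $M$ (in GeV) and the allowed constant $\theta$ in (iii).}
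\label{t1}
\begin{tabular}{c|c|c|c}\hline\hline
 & ~$D_s^{(*)}D_s^{(*)}$~ & ~$D_s^{(*)}\bar B_s^{(*)}$~ & ~$B_s^{(*)}B_s^{(*)}$~\\
\hline
$M$ & 2.113 & 3.040 & 5.416\\
$\theta$ & 1.78 & 1.39 & 0.64\\\hline\hline
\end{tabular}
\end{table}

From now on we use the couplings of Ref.~\cite{KeShi}, which give $G_P=23.508$,
$G_M=21.833$ and $G_E=14.098$. We consider form factors normalized on the mass shell
of the exchanged meson,
\begin{equation}\label{ff}
F_j(x)=\frac{h(-m_j^2)}{h(x)},\qquad
h(x)=e^{sx}\prod_i\Big(1+\frac{x}{\Lambda_i^2}\Big)^{n_i}.
\end{equation}
Here $s\ge0$, $n_i\ge1$ and $\Lambda_i>m_\phi$ are arbitrary, the product is finite,
and $h$ is not constant. We also allow the monopole $h=1+x/\Lambda^2$ with
$0.87\le\Lambda\le m_\phi$. The monopole is the form used in Refs.~\cite{Li,KeShi}.

Condition (i) is immediate. On $[-m_\omega^2,\infty)$ the function $h$ is positive,
increasing and convex. Thus $F_\omega\le F_\rho$ and
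$F_\eta\le0.5172F_\pi+0.4829F_\rho$. Condition (ii) follows from the Schwarz
inequality, because
\begin{equation}
\frac{0.5172^2}{0.466}+\frac{0.4829^2}{0.593\,G_M/G_P}<0.998 .
\end{equation}
For the monopole with $0.87\le\Lambda\le m_\phi$ we note that
$F_\phi^2/F_\eta^2<0.39$.

\subsection{Results for the $D_s^{(*)}D_s^{(*)}$ system}

All the form factors above have $F_\phi^2\le F_\eta^2$. Condition (iii) then holds
with $\theta=1.40$, which is below the allowed value 1.78. Hence (iv) alone excludes
every $D_s^{(*)}D_s^{(*)}$ bound state.

The same is true if all mesons have one common form factor $F$, where $F^2$ is any
integrable Gaussian mixture with $F^2(0)\le1$. In that case (ii) follows from
$0.466+0.593\,G_M/G_P>1$. This includes $F=\Lambda^2/(\Lambda^2+x)$ for every
$\Lambda$.

\subsection{Results for the $B_s^{(*)}B_s^{(*)}$ system}

For the form factors (\ref{ff}) the ratio $F_\phi^2/F_\eta^2$ is a constant. If it
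is at most 0.45, condition (iii) holds with $\theta=0.64$. We now show that a larger
ratio contradicts (iv).

Suppose that the ratio exceeds 0.45, so that all $\Lambda_i>m_\phi$. The function
$\ln h^2$ is concave. Its mean slope between $-m_\phi^2$ and $-m_\eta^2$ is less
than $\ln(1/0.45)/0.739<1.1$. It follows that $F_j^2\ge e^{-1.1(x+m_j^2)}$ for
$j=\pi,\rho$.

In Eq.~(\ref{tcc}) take the light-spin singlet $(1,1)/\sqrt2$, with a Gaussian
density whose Fourier transform is $e^{-x}$. Since $d_\eta\le d_\pi$ and
$2G_M>G_E/m_\rho^2$, the attraction is
\begin{equation}
C_T+3W\ge\frac{G_E}{m_\rho^2}F_\rho^2
+\frac43G_P\Big(1-\frac{m_\pi^2}{x}\Big)e^{-1.1(x+m_\pi^2)} .
\end{equation}
The Gaussian integrals give
\begin{equation}
\langle H_T\rangle\le\frac{3}{8M_0}+\frac{\Delta}{2}
-\frac{12.1+28.2}{(8.4\pi)^{3/2}}<-0.030 .
\end{equation}
Thus $T_{cc}^+$ would be bound by more than 30 MeV.

We conclude that for all the form factors (\ref{ff}), condition (iv) alone excludes
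every $B_s^{(*)}B_s^{(*)}$ bound state, and likewise every
$D_s^{(*)}\bar B_s^{(*)}$ bound state. The statement is not empty. For a pure
Gaussian the $T_{cc}^+$ binding energy varies continuously from more than 30 MeV at
small $s$ to zero at large $s$, so it takes the measured value.

The same argument gives $V\ge-p^2/M_b$, which leaves $H\ge0.6\,p^2/M$ in the charm
system. There one may add a $\sigma$ exchange $-g_s^2d_\sigma$, with $F_\sigma^2\le1$
a Gaussian mixture. Bargmann's bound \cite{Bargmann} says that $p^2/M-v\ge0$ if
$v\ge0$ and $M\int rv\,dr\le1$. It therefore suffices that
$Mg_s^2/(4\pi m_\sigma)\le0.6$. For $m_\sigma=0.6$ this allows $g_s\le1.4$, well above
the value 0.76 used in Ref.~\cite{Li}.

Finally we examine the $S$-wave $0^+$ state of two vector mesons, without assuming
(iv). Here $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2=-2$, so
\begin{equation}
V=C+\tfrac23(P+2N).
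\end{equation}
Reference~\cite{KeShi} multiplies the kernel of identical mesons by $\sqrt2$. To
cover this too, we use $\zeta V$ with $\zeta=1$ or $\sqrt2$.

For the monopole, a Feynman parameter writes $d_j$ as a positive superposition of
the functions $(x+\alpha^2)^{-3}$. In coordinate space it is therefore a positive
superposition $Y_j$ of the functions $(1+\alpha r)e^{-\alpha r}$. This gives
\begin{equation}
0\le-rY_j'\le\frac{4}{e^2}\,Y_j(0),\qquad
Y_j(0)=\frac{(\Lambda-m_j)^2}{8\pi\Lambda}.
\end{equation}
By Eq.~(\ref{hardy}) there is no bound state if
\begin{equation}\label{direct}
\frac{\zeta M}{\Lambda}\Big[\tfrac23G_P(\Lambda-m_\eta)^2
+2G_M(\Lambda-m_\phi)^2\Big]\le6\pi e^2 .
\end{equation}
The left side increases with $\Lambda$ above $m_\phi$. Table~\ref{t2} lists cutoffs
up to which the condition holds.

\begin{table}[h]
\caption{The $S$-wave $0^+$ state is unbound for
$m_\phi\le\Lambda\le\Lambda_{\max}$. The last column is the cutoff at which
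Ref.~\cite{KeShi} reports a binding energy of 1--2 MeV (in GeV).}
\label{t2}
\begin{tabular}{c|c|c|c}\hline\hline
 & ~$\Lambda_{\max}$, $\zeta=1$~ & ~$\Lambda_{\max}$, $\zeta=\sqrt2$~
 & ~Ref.~\cite{KeShi}~\\\hline
$D_s^*D_s^*$ & 2.55 & 2.15 & 1.51--1.52\\
$B_s^*B_s^*$ & 1.73 & 1.55 & 1.29--1.31\\\hline\hline
\end{tabular}
\end{table}

Both reported solutions lie inside the excluded range. The reason is that the
spin-spin force in this channel has a repulsive core. The kernel of
Ref.~\cite{KeShi} also contains recoil terms, and we have not repeated that numerical
calculation. Our statement is that these solutions do not exist at leading order in
the heavy-quark expansion.

\section{A brief summary}

We have compared the B-S equations of the doubly strange systems with that of
$T_{cc}^+$ at leading order in the heavy-quark expansion. If the model binds
$T_{cc}^+$ by at most 1.1 MeV, then $D_s^{(*)}D_s^{(*)}$, $D_s^{(*)}\bar B_s^{(*)}$
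and $B_s^{(*)}B_s^{(*)}$ have no bound state with any $J^P$. This holds for all
couplings and form factors that satisfy (i)--(iii), and with the standard couplings
for the whole family (\ref{ff}). Within this class, no choice of cutoff or shape
reconciles a doubly strange molecule with the measured mass of $T_{cc}^+$. The
conclusion agrees with the lattice evidence of Ref.~\cite{Bicudo}.

The result is a statement about the meson-exchange model, with static local kernels
and their short-range spin-spin terms retained. In the bottom system it does not
cover $\sigma$ exchange or a form factor common to all mesons. We have not treated
cutoffs that grow with the exchanged mass, nor resonances, virtual states or compact
tetraquarks. If a bound $cc\bar s\bar s$ or $bb\bar s\bar s$ state is observed, it
will require dynamics outside the class considered here.

\appendix

\section{The effective interactions}

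The heavy meson chiral Lagrangian \cite{Casalbuoni} gives the static kernel
\cite{Li}
\begin{equation}
V=-\sum_{j=\pi,\eta}c_jG_P\,(\boldsymbol\sigma_1\cdot{\bf q})
(\boldsymbol\sigma_2\cdot{\bf q})\,d_j
+\sum_{j=\rho,\omega,\phi}c_j\big[G_E-G_M(\boldsymbol\sigma_1\times{\bf q})\cdot
(\boldsymbol\sigma_2\times{\bf q})\big]d_j .
\end{equation}
The matrices $\boldsymbol\sigma_i$ act on the light-quark spins, and
\begin{equation}
G_P=g^2/f_\pi^2,\qquad G_E=\beta^2g_V^2/2,\qquad G_M=2\lambda^2g_V^2 .
\end{equation}
For two strange mesons the nonzero flavor factors are $c_\eta=2/3$ and $c_\phi=1$.
For the isoscalar nonstrange system they are $c_\pi=c_\rho=-3/2$, $c_\eta=1/6$ and
$c_\omega=1/2$. Quantizing the spins along ${\bf q}$ gives Eq.~(\ref{eig}).

Between $S$ waves one replaces $q_iq_j$ by $x\delta_{ij}/3$. The two $S$-wave
channels of $T_{cc}^+$ span one light-spin singlet and one light-spin triplet, so
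$\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$ has eigenvalues $-3$ and $1$. Its
$D^*D^*$ diagonal element is ${\bf S}_1\cdot{\bf S}_2=-1$. The other diagonal element
is then $-1$, and phases can be chosen so that the off-diagonal one is $-2$. This
gives Eq.~(\ref{tcc}).

The couplings of Ref.~\cite{KeShi} are $g=0.64$, $f_\pi=0.132$, $\beta=0.9$,
$g_V=5.9$ and $\lambda=0.56$. We use $m_D=1.867$, $m_{D^*}=2.009$, $m_\pi^2=0.019$,
$m_\eta^2=0.300$, $m_\rho^2=0.601$, $m_\omega^2=0.613$ and $m_\phi^2=1.039$.

\section{The lower bound on $\Omega$}

Condition (ii) gives $P\le2(W_\pi+W_v)$, so $W\ge0$. Since $0\le t,t'\le1$, we have
$1+u+tt'\le2(1+tt')$. The coefficient of $C_T$ in Eq.~(\ref{omega}) is therefore at
least $1/\sqrt2$.

The coefficient of $W$ increases with $tt'$ at fixed $u$, so it is at least
$(1+2u)/\sqrt{1+u}$. This function is increasing and concave, and equals
$3/\sqrt2$ at $u=1$. Hence
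\begin{equation}
\Omega\ge C_T/\sqrt2+JW,\qquad J=1+1.121\min(u,1).
\end{equation}

Put $y=1/x$. The Schwarz inequality and $p+p'\ge q$ give
\begin{align}
u&\ge\frac{(p+p')^2}{p^2+p'^2+2k^2}\ge\frac{1}{1+0.55y},\\
1-u&\le\frac{k^4}{(p^2+k^2)(p'^2+k^2)}\le\frac{k^2}{(p+p')^2}\le0.275y .
\end{align}
Also $C_T\ge0.96\,yW_v$ by (ii). Consequently
\begin{equation}
J\ge\frac{2.121+0.55y}{1+0.55y},\qquad
C_T/\sqrt2+JW_v\ge(2.121+0.37y)\,W_v .
\end{equation}
For $y\ge0$ we have
\begin{align}
(2.121+0.55y)(1+0.3y)-2.12(1+0.55y)(1+0.019y)&\ge0.001-0.02y+0.14y^2,\\
(2.121+0.37y)(1+0.3y)-2.02(1+0.601y)&\ge0.101-0.208y+0.111y^2 .
\end{align}
Both quadratics have negative discriminant, so they are positive. These two
inequalities replace the $\pi$ and $\rho$ propagators by the $\eta$ propagator:
\begin{equation}
C_T/\sqrt2+J(W_\pi+W_v)\ge\frac{2x}{3(x+m_\eta^2)}
\big[1.59\,G_PF_\pi^2+2.02\,G_MF_\rho^2\big]\ge3.406\,P .
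\end{equation}
The last step is (ii). Subtracting $JP/12\le0.177P$ gives $\Omega\ge3.229P$.

\end{document}
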